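\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\mathbb{F}}
\newcommand{\rp}[1]{\mathbb{RP}^{#1}}
\newcommand{\CBN}{\mathit{CBN}}
\newcommand{\HBN}{\mathit{HBN}}
\newcommand{\sbn}{s^{BN}_{\rp{3}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Cone}{Cone}
\tikzset{overstrand/.style={preaction={draw=white,line width=4pt}}}

\begin{document}

\title[A short proof for Bar-Natan homology in $\rp{3}$]{A short proof of Chen's theorems on Bar-Natan homology in $\rp{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

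\begin{abstract}
We give a short, self-contained proof of Chen's theorems on the Bar-Natan homology of null homologous links in $\mathbb{RP}^3$: the canonical basis, invariance, the formula for cobordism maps, and the genus bound. In the idempotent basis, the three kinds of edge map obey a single rule, and the complex splits according to labellings of the diagram. This splitting computes the homology, and it forces the Reidemeister maps to preserve the canonical generators.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Chen}, Chen constructed a Bar-Natan deformation, over $\f=\f_2$, of the Khovanov homology \cite{APS} of null homologous links in $\rp{3}$. It is a characteristic two companion of the Lee-type theory of Manolescu and Willis \cite{MW}. In Chen's theory the role of orientations is played by \emph{twisted orientations}, that is, orientations of the preimage in $S^3$ which the deck transformation reverses. The purpose of this paper is to give a simpler proof of the two main theorems of \cite{Chen}. The first one describes the homology.

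\begin{theorem}[Chen]\label{thm:homology}
Let $L\subset\rp{3}$ be a null homologous link with $|L|$ components. The classes $[s_o]$, where $o$ runs over the twisted orientations of $L$, form a basis of the Bar-Natan homology $\HBN(L)$. Hence
\[
\dim \HBN(L)=
\begin{cases}
2^{|L|} & \text{if every component of $L$ is null homologous,}\\
0 & \text{otherwise.}
\end{cases}
\]
If $L$ is twisted oriented, then the filtered homotopy type of the Bar-Natan complex $\CBN(L)$ is an invariant of $L$. In particular, so is the bigraded vector space $\HBN(L)$.
\end{theorem}

See Definitions \ref{def:complex}, \ref{def:twisted} and \ref{def:generator} for the terms used here. The second grading on $\HBN(L)$ is the one associated with the quantum filtration. For a knot, this filtration gives a number $\sbn$, recalled in Definition \ref{def:s}. The second theorem relates it to surfaces.

\begin{theorem}[Chen]\label{thm:cobordism}
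Let $\Sigma\colon L\to L'$ be a twisted orientable cobordism in $\rp{3}\times I$ between null homologous links, and give $L$ and $L'$ the restrictions of a twisted orientation of $\Sigma$. There is a chain map $F_\Sigma\colon \CBN(L)\to\CBN(L')$ of filtration degree $\chi(\Sigma)$ such that, for every twisted orientation $o$ of $L$,
\begin{equation}\label{eq:main}
F_\Sigma([s_o])=\sum_{\omega|_L=o}\,[s_{\omega|_{L'}}],\tag{$*$}
\end{equation}
where $\omega$ runs over the twisted orientations of $\Sigma$ extending $o$.

If $\Sigma$ is connected and $L,L'$ are knots, then $F_\Sigma$ is a quasi-isomorphism and $|\sbn(L)-\sbn(L')|\le-\chi(\Sigma)$. In particular, if $L'$ is the trivial knot, then
\[
-\chi(\Sigma)\ \ge\ |\sbn(L)|.
\]
\end{theorem}

In the last inequality a slice surface is regarded as a cobordism to the trivial knot, so one disk has been removed from it. Corollary \ref{cor:slice} gives the bound for the unpunctured surface.

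The proof in \cite{Chen} adapts the arguments of Lee \cite{Lee}, Rasmussen \cite{Ras} and Turner \cite{Tur}. It checks $\partial^2=0$ on a list of two-crossing diagrams, and it finds the dimension by an adjoint differential and an induction on crossings. It then follows $s_o$ through the Reidemeister maps, with cases according to how the strands are oriented and how they close up in $\rp{2}$. We need none of these steps. In the idempotent basis, merging, splitting and twisting a circle are all the same operation, and this operation never changes a label (Lemma \ref{lem:rule}). So $\partial^2=0$ is visible, and the complex splits into summands whose homology can be read off crossing by crossing. Once the labels outside the disk of a Reidemeister move are fixed, the homology has dimension at most one. Thus \emph{any} quasi-isomorphism supported in that disk takes $[s_o]$ to the corresponding generator (Lemma \ref{lem:local}). We never evaluate a Reidemeister map on $s_o$, and we never ask how the strands are joined outside the disk.

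The ingredients have close precedents, and our contribution is to combine them into a proof of Chen's theorems. The splitting by labellings is due to Wehrli \cite{Weh} for Lee homology in $S^3$. Bar-Natan and Morrison \cite{BNM} gave a local version, and their use of a checkerboard colouring is the model for Lemma \ref{lem:alternating}. Our alternating labellings are the $2$-colourings which Rushworth \cite{Rus} uses for a different, doubled theory in $\rp{3}$. The principle behind Lemma \ref{lem:local}, that Reidemeister maps respect idempotent decompositions, appears in work of Ehrig, Tubbenhauer and Wedrich \cite{ETW}. The cancellations in Proposition \ref{prop:moves}, including the mapping cone argument for the third move, are those of Khovanov and Bar-Natan \cite{Kho,BN02,BN05}, and the form of \eqref{eq:main} is Rasmussen's. Ren and Yang \cite{RY} observed that Bar-Natan's cobordism formalism \cite{BN05} yields the functoriality of Chen's theory. We do not use that formalism, or any earlier theorem on link homology. We quote only the general position facts stated at the start of Sections \ref{sec:homology} and \ref{sec:cobordism}.

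\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:homology} recalls the complex and proves Theorem \ref{thm:homology}. Section \ref{sec:cobordism} constructs $F_\Sigma$ and proves \eqref{eq:main}. Section \ref{sec:s} deduces the rest of Theorem \ref{thm:cobordism}. Section \ref{sec:further} lists two questions.

\section{Bar-Natan homology in $\rp{3}$ through labellings}\label{sec:homology}

All vector spaces are over $\f=\f_2$. Let $\tau$ be the deck transformation of $S^3\to\rp{3}$. The complement of a point $*\in\rp{3}$ is the quotient of $S^2\times\mathbb{R}$ by $\tau(y,t)=(-y,-t)$. So a link $L$ has a diagram $D$ in $\rp{2}$, which is covered by a diagram $\widetilde D$ in $S^2$ of the preimage $\widetilde L$. Diagrams of isotopic links are related by isotopies of $\rp{2}$ and the three Reidemeister moves, performed in disks \cite{Dro}. (The two additional moves of the disk model are isotopies of $\rp{2}$.) Pictures in a disk are drawn in either of its lifts. Since $\tau$ preserves the orientation of $S^3$, the $0$- and $1$-smoothings of a crossing do not depend on the lift.

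Let $V=\f\langle 1,x\rangle$, where $1$ has quantum degree $1$ and $x$ has quantum degree $-1$. The Bar-Natan Frobenius algebra structure on $V$ has multiplication $m$ with $x^2=x$, unit $\iota(1)=1$, and
\[
\Delta(1)=1\otimes x+x\otimes1+1\otimes1,\qquad \Delta(x)=x\otimes x,\qquad \eta(1)=0,\qquad\eta(x)=1.
\]
We write $\F_j$ for the span of the homogeneous elements of quantum degree at least $j$. A map has \textbf{filtration degree $k$} if it sends $\F_j$ into $\F_{j+k}$ for all $j$, and it is \textbf{filtered} if this holds with $k=0$. Thus $m$, $\Delta$ and $\id_V$ have filtration degree $-1$, while $\iota$ and $\eta$ have filtration degree $1$. The symbols $\{i\}$ and $[j]$ raise the homological degree by $i$ and the quantum degree by $j$.

\begin{definition}\label{def:complex}
Let $D$ be a diagram with $n$ crossings of a null homologous link. For $v\in\{0,1\}^n$, let $k_v$ be the number of circles in the smoothing $D_v$, and let $|v|=\sum v_i$. The \textbf{unadjusted complex} is
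\[
C(D)=\bigoplus_v V^{\otimes k_v}\{|v|\}[|v|].
\]
Changing a $0$-smoothing to a $1$-smoothing is a saddle move. Its \textbf{saddle map} $\sigma$ is $m$, $\Delta$ or $\id_V$ on the circles involved, according as the move merges two circles, splits one circle, or turns one circle into one circle. The differential $\partial$ is the sum of these maps, and it is filtered.
\end{definition}

\begin{definition}\label{def:twisted}
A \textbf{twisted orientation} of $L$ is an orientation of $\widetilde L$ which is reversed by $\tau$. It gives each crossing of $D$ a sign, namely the common sign of its two lifts. If there are $n_+$ positive and $n_-$ negative crossings, the \textbf{Bar-Natan complex} is
\[
\CBN(D)=C(D)\{-n_-\}[n_+-2n_-].
\]
Its homology is $\HBN(D)$. If $L$ has no twisted orientation, we omit the shifts.
\end{definition}

A null homologous component lifts to two circles exchanged by $\tau$, so it has two twisted orientations. An essential component lifts to one circle. There $\tau$ acts freely, and hence preserves the orientation. So $L$ has $2^{|L|}$ twisted orientations if all of its components are null homologous, and none otherwise.

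We now pass to the basis $a=1+x$, $b=x$ of $V$. A \textbf{labelling} of $D$ is a locally constant function from $D\setminus\{\text{crossings}\}$ to $\{a,b\}$. A \textbf{state} is a pair $(v,c)$, where the labelling $c$ is constant on each circle of $D_v$. The states form a basis of $C(D)$. A crossing is \textbf{monochrome} for $c$ if its four ends have the same label.

\begin{lemma}\label{lem:rule}
A saddle map kills a state if the two arcs at the saddle have different labels. Otherwise it performs the saddle move and keeps all labels. Consequently
\begin{equation}\label{eq:d}
\partial(v,c)=\sum_i\,(v+e_i,c),
\end{equation}
where $i$ runs over the monochrome crossings with $v_i=0$, and $e_i$ is the $i$th unit vector. In particular, $\partial^2=0$.
\end{lemma}

\begin{proof}
For a merge, we have $a^2=a$, $b^2=b$ and $ab=0$. In the other two cases the arcs lie on one circle, so their labels agree, and both $\Delta(a)=a\otimes a$, $\Delta(b)=b\otimes b$ and $\id_V$ keep the label. By \eqref{eq:d}, each term of $\partial^2(v,c)$ occurs twice.
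\end{proof}

Since $[D]=0$ in $H_1(\rp{2};\f)$, we can shade the regions of $\rp{2}\setminus D$ in checkerboard fashion. Fix such a \textbf{shading} and lift it to $S^2$. Given a twisted orientation $o$, label an edge of $\widetilde D$ by $b$ if the region on its left is shaded, and by $a$ otherwise. The antipodal map reverses both the orientation of $S^2$ and the direction of the edges, so it preserves left sides. The labels therefore descend to a labelling $c_o$ of $D$. Call a labelling \textbf{alternating} if opposite ends have different labels at every crossing.

\begin{lemma}\label{lem:alternating}
The map $o\mapsto c_o$ is a bijection from twisted orientations to alternating labellings.
\end{lemma}

\begin{proof}
The rule above is a bijection between labellings of $D$ and ways of directing the edges of $\widetilde D$ that are reversed by the antipodal map. When a strand passes through a crossing, its shaded side changes. So its direction continues through the crossing exactly when its label changes.
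\end{proof}

The labels of $c_o$ around a crossing read $a,a,b,b$ in cyclic order, so exactly one smoothing of the crossing is compatible with them. This is the oriented smoothing, since that smoothing preserves the region on the left of each edge.

\begin{definition}\label{def:generator}
The \textbf{canonical generator} $s_o$ is the unique state with labelling $c_o$.
\end{definition}

\begin{remark}\label{rem:shading}
This is the generator of \cite{Chen}, if the base point used there is unshaded. Indeed, put a lift of the base point at infinity. A circle of the lifted oriented resolution which is nested inside $d$ others then gets the label $b$ exactly when it is counterclockwise with $d$ even, or clockwise with $d$ odd.

The choice of shading is harmless. Let $J$ exchange $a$ and $b$ on every circle. It is a chain map by \eqref{eq:d}, and it is a filtered involution because $J(1)=1$ and $J(x)=1+x$. It carries each $s_o$ for one shading to $s_o$ for the other.
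\end{remark}

\begin{proposition}\label{prop:basis}
The $s_o$ are cycles, and their classes form a basis of $H(C(D))$.
\end{proposition}

\begin{proof}
By \eqref{eq:d}, $C(D)$ is the direct sum of the subcomplexes $C_c$ spanned by the states with labelling $c$. Moreover, $C_c$ is a tensor product with one factor for each crossing, spanned by the smoothings of that crossing which are compatible with $c$. This factor is $\f\xrightarrow{\ \id\ }\f$ at a monochrome crossing, it is $\f$ if the labels read $a,a,b,b$ in cyclic order, and it is $0$ otherwise. So $C_c$ is acyclic unless $c$ is alternating. In that case $c=c_o$ by Lemma \ref{lem:alternating}, and $C_c=\f s_o$.
\end{proof}

We turn to invariance. Fix a disk $B\subset\rp{2}$, and consider diagrams which agree outside its interior. The \textbf{outer labelling} of a state is the restriction of its labelling to this common part. By \eqref{eq:d}, each complex is a direct sum of subcomplexes indexed by outer labellings. A chain map is \textbf{local} if it preserves this decomposition. The mapping cone of a local map inherits the decomposition.

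\begin{lemma}\label{lem:local}
Let $D$ and $D'$ differ by a Reidemeister move in $B$, with shadings that agree outside $B$. Let $\Phi\colon H(C(D))\to H(C(D'))$ be a composite of isomorphisms induced by local maps, and of their inverses. Then $\Phi([s_o])=[s_{o'}]$, where $o'$ is the twisted orientation corresponding to $o$.
\end{lemma}

\begin{proof}
Every component of the link leaves $B$, so distinct twisted orientations have distinct outer labellings. Also $s_o$ and $s_{o'}$ have the same outer labelling. By Proposition \ref{prop:basis}, the summands of homology with this outer labelling are $\f[s_o]$ and $\f[s_{o'}]$. The map $\Phi$ restricts to an isomorphism between them, and each has only one nonzero element.
\end{proof}

It remains to find some local quasi-isomorphisms which respect the filtration. A saddle move, or the birth or death of a small circle $O$ in $B$, induces a map $\sigma$, $\iota$ or $\eta$, defined on each smoothing. These are local chain maps, because they leave the labels outside $B$ unchanged and the differential sees only labels at crossings. For any diagram $P$ we have
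\[
C(P\sqcup O)=\bigl(C(P)\otimes 1\bigr)\oplus \bigl(C(P)\otimes x\bigr)=C(P)[1]\oplus C(P)[-1].
\]
Here $\iota$ includes the first summand and $\eta$ projects to the second. If $\sigma$ merges $O$ into an arc of $P$, or splits it off an arc of $P$, then respectively
\begin{equation}\label{eq:cancel}
\sigma\iota=\id,\qquad\qquad \eta\sigma=\id.
\end{equation}
For a chain map $\psi\colon A\to A'$ of filtration degree $-1$, we filter $\Cone(\psi)$ as $A\oplus A'\{1\}[1]$. Then $C(D)$ is the cone of the saddle map at any chosen crossing.

Call a filtered complex \textbf{negligible} if every $\F_j$ is acyclic. An example is the cone of an identity map, with the same filtration on its two copies. Call a filtered chain map an \textbf{equivalence} if it is a quasi-isomorphism on every $\F_j$. By the long exact sequence, an extension of negligible complexes is negligible, an inclusion with negligible quotient is an equivalence, and so is a quotient map with negligible kernel. Here subcomplexes and quotients have the induced filtrations. The following fact is standard.

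\begin{lemma}\label{lem:inverse}
An equivalence of finite-dimensional complexes has a filtered homotopy inverse.
\end{lemma}

\begin{proof}
Its mapping cone $K$, with no quantum shift, is negligible. Let $Z$ be the cycles of $K$. By extending bases along the filtration, choose a homologically graded complement $W$ of $Z$ with $\F_jK=\F_jZ\oplus\F_jW$ for all $j$. Then $\partial$ maps each $\F_jW$ isomorphically onto $\F_jZ$. Its inverse on $Z$, extended by zero on $W$, is a filtered contraction of $K$. The matrix entries of this contraction give the homotopy inverse and the two homotopies.
\end{proof}

\begin{proposition}\label{prop:moves}
If two twisted oriented diagrams differ by a Reidemeister move, with shadings that agree outside its disk, then there is a filtered homotopy equivalence between their Bar-Natan complexes which sends each $[s_o]$ to $[s_{o'}]$.
\end{proposition}

\begin{proof}
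By Lemmas \ref{lem:local} and \ref{lem:inverse}, it suffices to connect the complexes by local equivalences, pointing in either direction. Let $E$ be obtained from $D$ by removing a positive kink, a negative kink or a bigon. This lowers $(n_+,n_-)$ by $(1,0)$, $(0,1)$ or $(1,1)$. So we must compare $C(D)$ with
\[
C(E)[-1],\qquad C(E)\{1\}[2],\qquad C(E)\{1\}[1],
\]
respectively. The third move does not change $n_\pm$.

\smallskip
\emph{First move.} For a positive kink, $C(D)=\Cone(\sigma\colon C(E\sqcup O)\to C(E))$. Applying $\eta$ to the first term and zero to the second gives a quotient map $C(D)\to C(E)[-1]$. Its kernel is the cone of $\sigma\iota=\id$, which is negligible. For a negative kink, $C(D)=\Cone(\sigma\colon C(E)\to C(E\sqcup O))$. Here $\iota$ includes $C(E)\{1\}[2]$ in the second term. The quotient is the cone of $\eta\sigma=\id$, which is negligible.

\smallskip
\emph{Second move.} Let $P$ be obtained from $E$ by a saddle move between its two arcs in $B$. With the crossings of the bigon suitably ordered, its four smoothings give the summands
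\[
C_{00}=C(P),\qquad C_{01}=C(E),\qquad C_{10}=C(P\sqcup O),\qquad C_{11}=C(P)
\]
of $C(D)$, with quantum shifts $0,1,1,2$. Define a filtered map $g\colon C(D)\to C(E)\{1\}[1]$ by
\[
g=\id\ \text{ on }C_{01},\qquad g=\sigma\eta\ \text{ on }C_{10},\qquad g=0\ \text{ on }C_{00}\oplus C_{11}.
\]
It is a local chain map, because the two paths from $C_{00}$ contribute $\sigma+\sigma\eta\sigma=0$ by \eqref{eq:cancel}. It is onto on every $\F_j$, being the identity on $C_{01}$. Its kernel contains the subcomplex $A=(C(P)\otimes1)\oplus C_{11}$, which is the cone of $\sigma\iota=\id$. The $C_{01}$-component of an element of $\ker g$ is $\sigma\eta$ of its $C_{10}$-component. Forgetting it therefore identifies $(\ker g)/A$, with its filtration, with $C_{00}\oplus(C(P)\otimes x)$, which is the cone of $\eta\sigma=\id$. So $\ker g$ is negligible, and $g$ is an equivalence.

\begin{figure}[ht]
\centering
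\begin{tikzpicture}[scale=.58,thick]
\begin{scope}
\draw (-.6,1)--(.6,-1); \draw (.6,1)--(-.6,-1); \fill (0,0) circle (.1);
\draw[overstrand] (-1.2,0) .. controls (-.6,.8) and (.6,.8) .. (1.2,0);
\node at (-.7,1.3) {\scriptsize $1$}; \node at (.7,1.3) {\scriptsize $2$};
\node at (-1.45,0) {\scriptsize $3$}; \node at (1.45,0) {\scriptsize $4$};
\node at (-.7,-1.3) {\scriptsize $5$}; \node at (.7,-1.3) {\scriptsize $6$};
\node at (0,-2) {$D$};
\end{scope}
\begin{scope}[xshift=3.6cm]
\draw (-.6,1)--(.6,-1); \draw (.6,1)--(-.6,-1); \fill (0,0) circle (.1);
\draw[overstrand] (-1.2,0) .. controls (-.6,-.8) and (.6,-.8) .. (1.2,0);
\node at (0,-2) {$D'$};
\end{scope}
\begin{scope}[xshift=7cm]
\draw (-.6,1)--(-.6,-1); \draw (.6,1)--(.6,-1);
\draw[overstrand] (-1.2,0)--(1.2,0);
\node at (0,-2) {$G$};
\end{scope}
\begin{scope}[xshift=10.4cm]
\draw (-.6,1) to[out=-90,in=0] (-1.2,0); \draw (.6,1) to[out=-90,in=180] (1.2,0);
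\draw (-.6,-1) .. controls (-.6,-.2) and (.6,-.2) .. (.6,-1);
\node at (0,-2) {$Q$};
\end{scope}
\begin{scope}[xshift=13.8cm]
\draw (-.6,-1) to[out=90,in=0] (-1.2,0); \draw (.6,-1) to[out=90,in=180] (1.2,0);
\draw (-.6,1) .. controls (-.6,.2) and (.6,.2) .. (.6,1);
\node at (0,-2) {$Q'$};
\end{scope}
\begin{scope}[xshift=17.2cm]
\draw (-.6,1) .. controls (-.6,.2) and (.6,.2) .. (.6,1);
\draw (-1.2,0)--(1.2,0);
\draw (-.6,-1) .. controls (-.6,-.2) and (.6,-.2) .. (.6,-1);
\node at (0,-2) {$E$};
\end{scope}
\end{tikzpicture}
\caption{The third move. The dot is the crossing $X$.}
\label{fig:third}
\end{figure}

\smallskip
\emph{Third move.} Number the endpoints as in Figure \ref{fig:third}, and write $ij$ for an arc from $i$ to $j$. The overstrand $t=34$ passes north of a crossing $X$ in $D$, and south of it in $D'$. We may assume that the vertical smoothing $\{15,26\}$ of $X$ is its $0$-smoothing. Indeed, read the pictures from north to south and let $X^{-1}$ be the opposite crossing. Then
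\[
D=tX\ \sim\ XX^{-1}tX\ \sim\ XtX^{-1}X\ \sim\ Xt=D'
\]
expresses the move for $X$ through two second moves and the move for $X^{-1}$.

The $0$-smoothing of $X$ turns both $D$ and $D'$ into the diagram $G$. The $1$-smoothing gives diagrams $D_1$ and $D_1'$. Each reduces to $E=\{12,34,56\}$ by a second move, with equivalences $g$ and $g'$ as above. Let $\psi\colon C(G)\to C(D_1)$ and $\psi'\colon C(G)\to C(D'_1)$ be the saddle maps at $X$. By the five lemma, we have local equivalences
\[
C(D)=\Cone(\psi)\xrightarrow{(\id,\,g)}\Cone(g\psi),\qquad
C(D')=\Cone(\psi')\xrightarrow{(\id,\,g')}\Cone(g'\psi').
\]
So it is enough to show that $g\psi=g'\psi'$.

Both maps vanish on the $00$- and $11$-smoothings of the two crossings of $G$ in $B$. The other two smoothings are $Q=\{13,24,56\}$ and $Q'=\{12,35,46\}$, and each is one saddle move away from $E$. On $Q'$, the map $\psi$ is the saddle map to $E$, where $g$ is the identity. On $Q$, the map $\psi$ splits a circle off the arc $56$, so $g\psi=\sigma\eta\psi=\sigma$ by \eqref{eq:cancel}. Thus $g\psi$ is the saddle map to $E$ on both $Q$ and $Q'$. The same argument, with $Q$ and $Q'$ exchanged, gives the same description of $g'\psi'$.
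\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
Proposition \ref{prop:basis} gives the basis, and the count after Definition \ref{def:twisted} gives the dimension. An isotopy of $\rp{2}$ carries along the complex, the shading and the canonical generators. Together with Proposition \ref{prop:moves}, this proves invariance.
\end{proof}

\section{Cobordism maps}\label{sec:cobordism}

\begin{definition}
A \textbf{twisted orientation} of a cobordism $\Sigma\subset\rp{3}\times I$ is an orientation of its preimage in $S^3\times I$ which is reversed by $\tau\times\id$. If one exists, $\Sigma$ is \textbf{twisted orientable}.
\end{definition}

After a small isotopy fixing its boundary, $\Sigma$ misses the arc $\{*\}\times I$ and is presented by a movie of diagrams. Each step of the movie is an isotopy of $\rp{2}$, or a Reidemeister move, birth, death or saddle move in a disk; see \cite{CS}, and \cite{MW,RY} for $\rp{3}$. Since $\tau\times\id$ preserves the $I$-coordinate, a twisted orientation of $\Sigma$ restricts to a twisted orientation of each step and of each intermediate link. The empty link has complex $\f$ and one twisted orientation.

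\begin{proposition}\label{prop:cobordism}
In the setting of Theorem \ref{thm:cobordism}, there is a chain map $F_\Sigma$ of filtration degree $\chi(\Sigma)$ which satisfies \eqref{eq:main}.
\end{proposition}

\begin{proof}
Use the given twisted orientation of $\Sigma$ to fix the grading shifts of all the diagrams in the movie. Carry the shading of the first diagram along the movie, keeping it fixed outside the disk of each move. Let $F_\Sigma$ be the composite of the identifications given by the isotopies, the maps of Proposition \ref{prop:moves}, and the maps $\iota$, $\eta$, $\sigma$ for births, deaths and saddles. Morse moves do not change $n_\pm$. So the filtration degree is
\[
\#\{\text{births}\}+\#\{\text{deaths}\}-\#\{\text{saddles}\}=\chi(\Sigma).
\]

A twisted orientation of a composite cobordism is a pair of twisted orientations of the pieces which agree on the middle link. Hence \eqref{eq:main} is preserved by composition, and we check it on single steps.

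Over an isotopy or a Reidemeister move, $o$ extends uniquely, and Proposition \ref{prop:moves} applies. Over a birth, $o$ has two extensions. They give the new circle the two labels, and $\iota(1)=a+b$. Over a death, $o$ extends uniquely, and $\eta(a)=\eta(b)=1$.

For a saddle, the band lies in one region of the diagram and lifts to two bands exchanged by $\tau$. So $o$ extends exactly when the two arcs at a lifted band point in opposite directions, and the extension is then unique. This means that the region lies to the left of both arcs or to the right of both, that is, the arcs have the same label in $s_o$. By Lemma \ref{lem:rule}, $\sigma(s_o)$ is the generator of the resulting twisted orientation in this case, and is zero otherwise.

Finally, if the shading carried to $L'$ is not the one chosen for $L'$, compose with the involution $J$ of Remark \ref{rem:shading}.
\end{proof}

\section{The $s$-invariant and the bound for slice surfaces}\label{sec:s}

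The two twisted orientations of a null homologous knot $K$ give the same crossing signs. So $\HBN(K)\cong\f^2$ has a well-defined filtration, where $\F_j\HBN(K)$ is the image of $H(\F_j\CBN(K))$.

\begin{definition}\label{def:s}
Let $s_{\min}(K)$ be the largest $j$ with $\F_j\HBN(K)=\HBN(K)$, and let $s_{\max}(K)$ be the largest $j$ with $\F_j\HBN(K)\neq0$. The \textbf{Bar-Natan $s$-invariant} is
\[
\sbn(K)=\tfrac12\bigl(s_{\min}(K)+s_{\max}(K)\bigr).
\]
\end{definition}

This is a knot invariant by Theorem \ref{thm:homology}. It vanishes for the trivial knot, whose complex is $V$.

\begin{proof}[Proof of Theorem \ref{thm:cobordism}]
The first assertion is Proposition \ref{prop:cobordism}. Suppose that $\Sigma$ is connected and that $L,L'$ are knots. Two twisted orientations of $\Sigma$ differ by a locally constant sign on $\Sigma$. So there are exactly two, and they restrict to the two twisted orientations of each end. By \eqref{eq:main}, $F_\Sigma$ maps the canonical basis bijectively to the canonical basis, so it is a quasi-isomorphism. As it has filtration degree $\chi(\Sigma)$, we get
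\[
s_{\min}(L')\ge s_{\min}(L)+\chi(\Sigma),\qquad s_{\max}(L')\ge s_{\max}(L)+\chi(\Sigma).
\]
Averaging gives $\sbn(L)-\sbn(L')\le-\chi(\Sigma)$. Reflecting $I$ gives a twisted orientable cobordism from $L'$ to $L$, and hence the same bound for $\sbn(L')-\sbn(L)$.
\end{proof}

\begin{corollary}\label{cor:slice}
Let $S\subset\rp{3}\times I$ be a connected twisted orientable surface whose boundary is a null homologous knot $K\subset\rp{3}\times\{0\}$. Then $1-\chi(S)\ge|\sbn(K)|$. Thus $|\sbn(K)|$ is at most twice the genus of $S$ if $S$ is orientable, and at most the number of crosscaps of $S$ otherwise.
\end{corollary}

\begin{proof}
A movie for $S$ ends with the death of a circle. Omitting this step leaves a connected twisted orientable cobordism from $K$ to the trivial knot, of Euler characteristic $\chi(S)-1$. Now apply Theorem \ref{thm:cobordism}.
\end{proof}

\section{Further directions}\label{sec:further}

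\begin{itemize}
\item The topology of $\rp{2}$ entered only through the shading and the orientation double cover. This suggests studying the same complex for checkerboard colourable diagrams on other closed surfaces. How strong are the resulting bounds for surfaces in the corresponding $4$-manifolds?

\item The splitting in Proposition \ref{prop:basis} does not respect the quantum filtration, so it does not compute $\sbn$. As Bar-Natan and Morrison \cite{BNM} asked in the classical case, how much of the filtration can be read from the labellings?
\end{itemize}

\end{document}
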